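\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}

\title{Power Integral Bases in CM Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be an algebraic integer generating a CM field. We prove that the order $\Z[\alpha]$ is stable under complex conjugation if and only if $\alpha+\bar\alpha\in\Z$ or $\alpha$ is an integer translate of a root of unity. This applies to every power integral basis of every CM field, Galois or not. It was known for abelian fields under restrictions on the conductor. We deduce that a monogenic CM field is either cyclotomic or defined by a polynomial $g(x^2)$ or $g(x^2-x)$ of index one, and we classify the monogenic imaginary cyclic fields that are tamely ramified. Finally, we prove the conjecture of Bremner and Robertson on the generators of $\Z[\zeta_n]$ for $n=3\cdot2^j$ with $j\ge2$, and for $n=4q$ with $q$ an odd prime power such that $\Q(\zeta_q)$ has odd class number.
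\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\mathbb{C}$ be a CM field, that is a totally imaginary quadratic extension of a totally real number field $K^+$. We call $\alpha$ a \emph{generator} if the ring of integers $\OO_K$ equals $\Z[\alpha]$, and we call $K$ \emph{monogenic} if it has a generator. By a theorem of Gy\H{o}ry \cite{Gy}, there are finitely many generators up to translation by $\Z$. In all cyclotomic fields where they have been computed, they lie on the unit circle or on a vertical line, after translation. This paper deals with the following problem:

\begin{problem}\label{P}
Is every generator of a CM field, up to an integer translation, either a root of unity or a number of real part $0$ or $1/2$?
\end{problem}

We write $\zeta_n$ for a primitive $n$th root of unity, and we always assume that $n\not\equiv2\pmod 4$.

\medskip\noindent\textbf{The circle and the line.}
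The answer to Problem \ref{P} is yes. Maximality of the order $\Z[\alpha]$ plays no role: only its stability under complex conjugation matters.

\begin{theorem}\label{main}
Let $\alpha$ be an algebraic integer such that $\Q(\alpha)$ is a CM field. Then $\bar\alpha\in\Z[\alpha]$ if and only if one of the following holds:
\begin{enumerate}
\item $\alpha+\bar\alpha\in\Z$;
\item $\alpha-l$ is a root of unity for some $l\in\Z$.
\end{enumerate}
\end{theorem}

For generators of $\Q(\zeta_n)$, this alternative is part of the conjecture of Bremner and Robertson recalled below. Robertson proved it for $n$ prime \cite{R1} and for $n$ a power of $2$ \cite{R2}. Ga\'al and Robertson \cite{GR} treated odd prime powers under a class number hypothesis, which Ranieri removed \cite{Ra1}. Ranieri \cite{Ra2} then obtained it for all imaginary abelian fields of conductor prime to $6$, and Robertson \cite{R3} added the cyclotomic fields with $n=3k$ or $n=4k$ and $k$ prime to $6$. To our knowledge, the problem was open for general $n$, and no such result was available for nonabelian fields.

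As in these papers, our starting point is that the quotient of a difference of two conjugates of $\alpha$ by its complex conjugate is a root of unity. We add a congruence between four such quotients, and a reduction from arbitrary CM fields to cyclotomic ones.

\medskip\noindent\textbf{Monogenic CM fields.}
Hasse's problem asks which number fields are monogenic. For CM fields, Theorem \ref{main} gives strong necessary conditions.

\begin{corollary}\label{structure}
Let $K$ be a monogenic CM field which is not cyclotomic.
\begin{enumerate}
\item The field $K^+$ is monogenic. After an integer translation, every generator of $K$ has minimal polynomial $g(x^2)$ or $g(x^2-x)$, where $g$ is the minimal polynomial of a generator of $K^+$.
\item The discriminant of $K/K^+$ is $\mathfrak a$ or $4\mathfrak a$, where $\mathfrak a$ is an ideal such that the group $\OO_{K^+}/\mathfrak a$ is cyclic.
\item If $K/\Q$ is Galois, every odd prime above which $K/K^+$ ramifies is totally ramified in $K/\Q$.
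\end{enumerate}
\end{corollary}

\begin{corollary}\label{examples}
The following fields are not monogenic:
\begin{enumerate}
\item the compositum of a totally real field $F\ne\Q$ with an imaginary quadratic field whose discriminant $D\neq-4$ is prime to that of $F$;
\item any imaginary Galois extension of $\Q$ whose group is the quaternion group of order $8$.
\end{enumerate}
\end{corollary}

The first item was studied for abelian $F$ in \cite{MNS}, and proved for $F$ real cyclotomic and $D<-4$ in \cite{KNSU}. Here $F$ is arbitrary.

\medskip\noindent\textbf{Imaginary cyclic fields.}
Gras showed that a monogenic cyclic field of prime degree at least $5$ is real cyclotomic \cite{G3}, and that only two imaginary cyclic quartic fields are monogenic \cite{G1}. She also gave necessary conditions for other abelian fields \cite{G2}. Combining her method of norm congruences with Corollary \ref{structure}, we get a classification in all degrees.

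\begin{theorem}\label{cyclic}
Let $K$ be an imaginary cyclic field of degree $d\ge4$ and odd discriminant. Assume that $K$ is tamely ramified, or that $d$ is not of the form $p^{e-1}(p-1)$ with $p$ an odd prime and $e\ge2$. Then $K$ is monogenic if and only if $d+1$ is prime and $K=\Q(\zeta_{d+1})$.
\end{theorem}

\medskip\noindent\textbf{All generators of some cyclotomic fields.}
Theorem \ref{main} does not say which points of the line are generators. Bremner \cite{B} for $n$ prime, and Robertson \cite{R3} in general (see also \cite{GR}), conjectured the following answer for $\Q(\zeta_n)$. Up to sign, conjugation and integer translation, the only generators are $\zeta_n$ and those of the two numbers $1/(1\pm\zeta_n)$ that are algebraic integers. As far as we know, this had been proved only for the powers of $2$ \cite{R2} and, by computation, for finitely many other values of $n$. These include some primes up to $41$ \cite{B,R1,RR} and $n=15,20,21,28$ \cite{R3}.

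\begin{theorem}\label{BR}
Suppose that one of the following holds:
\begin{enumerate}
\item $n=4k$, where $k>1$ is odd, $\Q(\zeta_k)$ has odd class number, and no prime of $\Q(\zeta_k)^+$ dividing $k$ splits in $\Q(\zeta_k)$;
\item $n=3\cdot2^j$ with $j\ge2$.
\end{enumerate}
Then the generators of $\Q(\zeta_n)$ are exactly the numbers
\[
l+\xi\qquad\text{and}\qquad l+\frac1{1-\xi},
\]
where $l\in\Z$ and $\xi$ is a primitive $n$th root of unity.
\end{theorem}

The splitting condition is automatic when $k$ is a prime power. Ichimura and Nakajima \cite{IN} proved that for an odd prime $p\le509$, the quotient of the class numbers of $\Q(\zeta_{p^e})$ and $\Q(\zeta_p)$ is odd for all $e$. Hence the conjecture holds, for instance, for all $n=4p^e$ with $3\le p\le23$.

\begin{remark}
The proof of Theorem \ref{BR} uses the automorphism $\zeta_n\mapsto-\zeta_n$, so it needs $4\mid n$. For the values of $n$ that it does not cover, we prove only the part of the conjecture given by Theorem \ref{main}. In particular, we do not settle Bremner's original conjecture for $n$ prime.
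\end{remark}

\medskip\noindent\textbf{Organisation of the paper.}
Section \ref{S2} contains the proof of Theorem \ref{main}, which rests on the geometry of the set of conjugates of $\alpha$ in the complex plane. In Section \ref{S3} we deduce the two corollaries and Theorem \ref{cyclic}. Section \ref{S4} is devoted to Theorem \ref{BR}. There, congruences modulo $4$ determine the signs of certain cross-ratios, and Kronecker's theorem does the rest.

\section{Slopes between conjugates. Proof of Theorem \ref{main}}\label{S2}

In this section, $K=\Q(\alpha)$ is a CM field, $\alpha$ is an algebraic integer, and $\bar\alpha=P(\alpha)$ with $P\in\Z[x]$. Let $S\subset\mathbb{C}$ be the set of conjugates of $\alpha$, and let $L=\Q(S)$. The field $L$ is CM, so complex conjugation is central in $\Gal(L/\Q)$. This has two consequences. First, $\bar a=P(a)$ for all $a\in S$. Second, by Kronecker's theorem, an element of $\OO_L$ of absolute value $1$ is a root of unity.

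For a prime $p$, we denote by $v_p$ a valuation of $L$ with $v_p(p)=1$. If $\omega\ne1$ is a root of unity, then $v_p(1-\omega)$ equals $1/\varphi(p^e)$ when $\omega$ has order $p^e$, and it is zero when the order is not a power of $p$. In particular,
\begin{equation}\label{val}
v_p(1-\omega)\le\frac1{p-1}\quad\text{if }\omega\ne1,\qquad\quad v_p(1-\omega)<1\quad\text{if }\omega\ne\pm1.
\end{equation}

\medskip\noindent\textbf{Slopes.}
For distinct $a,b\in S$, we define the \emph{slope}
\[
s(a,b):=\frac{\bar a-\bar b}{a-b}=\frac{P(a)-P(b)}{a-b}.
\]
It is an algebraic integer of absolute value $1$, hence a root of unity. Three distinct points $a,b,b'$ are collinear if and only if $s(a,b)=s(a,b')$. We say that points are \emph{concyclic} if they lie on a circle or on a line.

\begin{lemma}\label{key}
Let $a,a',b,b'\in S$ be distinct. If
\[
v_p(a-a')+v_p(b-b')>\frac1{p-1}
\]
for some prime $p$, then these four points are concyclic.
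\end{lemma}

\begin{proof}
The expression $s(a,b)s(a',b')-s(a,b')s(a',b)$ is a polynomial in $a,a',b,b'$ with integer coefficients. This polynomial vanishes for $a=a'$ and for $b=b'$, so it is divisible by $(a-a')(b-b')$. Hence the root of unity
\[
\omega:=\frac{s(a,b')\,s(a',b)}{s(a,b)\,s(a',b')}
\]
satisfies $v_p(1-\omega)>1/(p-1)$, and $\omega=1$ by (\ref{val}). Now $\omega=\bar z/z$, where $z$ is the cross-ratio $(a-b')(a'-b)/\big((a-b)(a'-b')\big)$. So $z$ is real.
\end{proof}

\medskip\noindent\textbf{Reduction to two cases.}
The slopes of a triangle determine its shape. This leaves very little room for the Galois group.

\begin{proposition}\label{reduction}
Suppose that $S$ is not contained in a line. Then either $K$ is cyclotomic, or $S$ is stable under $z\mapsto l-z$ for some $l\in\Z$.
\end{proposition}

\begin{proof}
Let $E$ be the field generated by the roots of unity of $L$. For distinct $a,b,z\in S$, conjugating the identity $z-b=(z-a)-(b-a)$ gives
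\[
(z-a)\big(s(b,z)-s(a,z)\big)=(b-a)\big(s(b,z)-s(a,b)\big).
\]
If $a,b,z$ are not collinear, it follows that $(z-a)/(b-a)\in E$. If they are collinear, choose $b'\in S$ outside their line. Then $(z-a)/(b'-a)$ and $(b-a)/(b'-a)$ lie in $E$, and again $(z-a)/(b-a)\in E$.

Let $\sigma\in\Gal(L/E)$. Taking $a=\alpha$ and $b=\bar\alpha$, we get
\[
\sigma z-\sigma\alpha=\lambda(z-\alpha)\quad\text{for all }z\in S,\qquad\text{where }\lambda=\frac{\overline{\sigma\alpha}-\sigma\alpha}{\bar\alpha-\alpha}\in\mathbb{R}.
\]
An affine map that permutes $S$ preserves its diameter and its centroid $r\in\Q$. Thus $\lambda=\pm1$, and $\sigma$ acts on $S$ either trivially or by $z\mapsto2r-z$. In the second case, $2r=\alpha+\sigma\alpha$ is an integer and we are done. If the second case never occurs, then $L=E$. This field is abelian, so $K$ is Galois and $K=L=E$.
\end{proof}

\begin{lemma}\label{symmetric}
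If $S$ is stable under $z\mapsto l-z$ for some $l\in\Z$, then $S$ is concyclic.
\end{lemma}

\begin{proof}
If $\alpha+\bar\alpha=l$, then $a+\bar a=l$ for all $a\in S$, and $S$ lies on a line. So assume that $\alpha+\bar\alpha\ne l$. Since $\alpha$ is not real, the slope
\[
\omega:=s(\alpha,l-\alpha)=\frac{2\bar\alpha-l}{2\alpha-l}
\]
is different from $\pm1$. We have $(\omega-1)(2\alpha-l)=2(\bar\alpha-\alpha)$. If $l$ were odd, this would give $v_2(\omega-1)\ge1$, contradicting (\ref{val}). Hence $l$ is even, and after an integer translation we may assume that $l=0$.

Suppose that some $b\in S$ satisfies $|b|\ne|\alpha|$. The points $\alpha,-\alpha,b,-b$ are concyclic by Lemma \ref{key} with $p=2$. They cannot lie on a circle, because a parallelogram inscribed in a circle is a rectangle. So $b/\alpha$ is real. In the same way $b/\bar\alpha$ is real. Then $\omega=\bar\alpha/\alpha$ is real, a contradiction. Thus $S$ lies on the circle $|z|=|\alpha|$.
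\end{proof}

\begin{lemma}\label{cyclo}
If $K$ is cyclotomic, then $S$ is concyclic.
\end{lemma}

\begin{proof}
Let $K=\Q(\zeta)$ with $\zeta=\zeta_n$. If $\varphi(n)\le4$, then $S$ consists of one or two pairs of complex conjugate points, and the claim is clear. Otherwise, $n$ is exactly divisible by a prime power $p^e\ge5$.

Write $\alpha=H(\zeta)$ with $H\in\Z[x]$, and put $\alpha_t=H(\zeta^t)$ for $t\in(\Z/n)^*$. Then $\zeta^t-\zeta^u$ divides $\alpha_t-\alpha_u$. Let $I\subset(\Z/n)^*$ be the subgroup of classes congruent to $1$ modulo $n/p^e$. It has order $\varphi(p^e)\ge4$, and it contains an element $h\ne1$ with $h\equiv1\pmod{n/p}$. For all $t$, and for all $u\ne u'$ in $I$, we have
\[
v_p(\alpha_t-\alpha_{th})\ge\frac1{p-1}\qquad\text{and}\qquad v_p(\alpha_u-\alpha_{u'})>0.
\]
By Lemma \ref{key}, the points $\alpha_t,\alpha_{th},\alpha_u,\alpha_{u'}$ are concyclic whenever they are distinct. Fix $t$, fix $u\in I\setminus\{t,th\}$, and let $u'$ vary. We see that one circle or line $\Gamma_t$ contains $\alpha_t$ and all the $\alpha_{u'}$ with $u'\in I$. As $I$ has at least three elements, $\Gamma_t$ does not depend on $t$.
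\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{main}.}
Each of the two conditions clearly implies $\bar\alpha\in\Z[\alpha]$. Conversely, assume that $\bar\alpha\in\Z[\alpha]$. If $S$ lies on a line, this line is vertical since it contains $\alpha$ and $\bar\alpha$. Then $\alpha+\bar\alpha$ equals all of its conjugates, and (1) holds.

Otherwise $S$ has at least four points, and it lies on a circle by Proposition \ref{reduction} and Lemmas \ref{symmetric} and \ref{cyclo}. The centre $r$ of this circle is real, so there is a constant $C$ such that
\[
a\bar a=r(a+\bar a)+C\qquad\text{for all }a\in S.
\]
Since $a+\bar a$ is not constant on $S$, the pair $(r,C)$ is the only solution of this linear system. The system is Galois invariant, so $r,C\in\Q$. Put $\beta=\alpha-r$ and $R=\beta\bar\beta\in\Q$. For distinct $a,b\in S$ we get
\[
s(a,b)=-\frac{R}{(a-r)(b-r)}.
\]
Hence, for distinct $a,b,b'\in S$,
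\[
\frac{s(a,b)}{s(a,b')}=\frac{b'-r}{b-r}
\qquad\text{and}\qquad
\frac{s(a,b)-s(a,b')}{b-b'}=\frac{R}{(a-r)(b-r)(b'-r)}.
\]
By the first identity, every conjugate of $\beta$ has the form $\omega\beta$ with $\omega$ a root of unity. The right-hand side of the second identity is therefore $1/\beta$ times a root of unity. Its left-hand side is a polynomial in $a,b,b'$ with integer coefficients. So $1/\beta$ is an algebraic integer.

Suppose that a prime $p$ divides the denominator of $r$. Then $v_p(\beta)=v_p(r)\le-1$. Choose a conjugate $\omega\beta$ with $\omega\ne\pm1$. By (\ref{val}) we have $v_p(\beta-\omega\beta)<0$, although $\beta-\omega\beta$ is a difference of two elements of $S$. Hence $r\in\Z$, and $\beta$ is a unit. It follows that $R=1$ and that $\beta$ is a root of unity. \hfill$\square$

\section{Monogenic CM fields. Proof of Theorem \ref{cyclic}}\label{S3}

\subsection{Ramification over the real subfield}

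\begin{proof}[Proof of Corollary \ref{structure}]
Let $\alpha$ be a generator. By Theorem \ref{main}, we may translate it so that $\alpha+\bar\alpha=\epsilon\in\{0,1\}$. Then $\theta:=\alpha^2-\epsilon\alpha=-\alpha\bar\alpha$ lies in $K^+$, and
\[
\OO_K=\Z[\theta]\oplus\Z[\theta]\alpha .
\]
Intersecting with $K^+$ gives $\OO_{K^+}=\Z[\theta]$, which proves (1).

The discriminant of $K/K^+$ is generated by $\epsilon+4\theta$. Take $\mathfrak a=(\theta)$ if $\epsilon=0$, and $\mathfrak a=(1+4\theta)$ if $\epsilon=1$. In the finite ring $\Z[\theta]/\mathfrak a$, the class of $\theta$ is either $0$ or the inverse of $-4$. It thus lies in the image of $\Z$, which proves (2).

Suppose finally that $K$ is Galois and that $K/K^+$ ramifies above an odd prime $p$. Then all primes of $K^+$ above $p$ divide $\mathfrak a$. By (2) there is only one of them, and its residue degree is $1$. This proves (3).
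\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
(1) The compositum $K$ has discriminant $D\OO_F$ over $K^+=F$. It is not cyclotomic: at least two primes ramify in $K$, whereas a cyclotomic field ramified over its real subfield at a finite prime has prime power conductor. For a nonzero integer $N$, the group $\OO_F/N\OO_F$ is cyclic only if $N=\pm1$. So if $K$ is monogenic, Corollary \ref{structure}(2) forces $D=-4$.

(2) Complex conjugation is the only involution of the group, so the field $K$ is CM and $K^+$ is real biquadratic. Some odd prime $p$ ramifies in $K^+$. Its inertia group in $K$ is nontrivial, hence contains complex conjugation. It is also cyclic, because the ramification is tame. So $p$ is not totally ramified, and Corollary \ref{structure}(3) applies.
\end{proof}

\subsection{Imaginary cyclic fields}

Let $K$ be an abelian field with group $G$ and with a generator $\alpha$. We denote by $I_q$ the inertia group of a prime $q$. For $g\in G\setminus\{1\}$, the ideal $(\alpha-g\alpha)$ is generated by all the $z-gz$ with $z\in\OO_K$. Hence:
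\begin{itemize}
\item it depends only on the subgroup generated by $g$;
\item a prime above $q$ divides it if and only if $g\in I_q$;
\item in that case the exponent is $1$ if $q$ is tamely ramified.
\end{itemize}
We follow Gras \cite{G3} in reducing the norms of the resulting units modulo a ramified prime, and in comparing binomial coefficients. We write $\mu_d$ for the group of $d$th roots of unity in $\F_p$.

\begin{lemma}\label{periodic}
Let $r\mid d\mid p-1$, and suppose that $Q=\sum_{j=0}^da_jx^j\in\F_p[x]$ vanishes on $\mu_d\setminus\mu_r$. Then $a_j=a_{j+r}$ for $1\le j\le d-1-r$.
\end{lemma}

\begin{proof}
The polynomial $Q-a_d(x^d-1)$ is the product of $(x^d-1)/(x^r-1)$ by a polynomial of degree less than $r$.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{cyclic}.}
Cyclotomic fields are monogenic. A cyclic one with odd discriminant has the form $\Q(\zeta_{p^e})$, and the hypothesis then gives $e=1$. It remains to assume that $K$ has a generator $\alpha$ and is not cyclotomic, and to reach a contradiction. We write $d=2m$.

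\smallskip
\emph{Step 1: totally ramified primes are tame.} Suppose that $p$ is totally and wildly ramified, and let $\p$ be the prime above it. Then $d=p^{e-1}d_0$ with $e\ge2$ and $d_0\mid p-1$. Let $g\in G$ have order $p$, and put $\delta=\alpha-g\alpha$. For $1\le i<p$, the unit
\[
\frac{\alpha-g^i\alpha}{\alpha-g\alpha}=\sum_{j=0}^{i-1}\frac{g^j\delta}{\delta}
\]
is congruent to $i$ modulo $\p$, because $g$ lies in the wild inertia group. Its norm is $1$ since $K$ is imaginary. So $i^d\equiv1\pmod p$ for all such $i$, and $d_0=p-1$. This is excluded by the hypothesis.

\smallskip
\emph{Step 2: a family of real units.} By Theorem \ref{main}, $\alpha+\bar\alpha\in\Z$. Put $\gamma=\alpha-\bar\alpha$, so that $\alpha-g\alpha=(\gamma-g\gamma)/2$.

An inertia group of even order contains complex conjugation, hence equals $G$ by Corollary \ref{structure}(3). Since the inertia groups generate $G$, some prime $p$ is totally ramified. The inertia groups different from $G$ generate a subgroup $J$ of odd order $r$. For $g\notin J$, both $\alpha-g\alpha$ and $\gamma$ generate the product of the totally ramified primes of $K$. Their quotient is thus a unit of $K^+$, and
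\[
\nu(g):=N_{K^+/\Q}\Big(\frac{\alpha-g\alpha}{\gamma}\Big)=\pm1\qquad(g\notin J).
\]
The element $\gamma$ is a uniformiser at the prime $\p$ above $p$. Hence $\omega(g):=g\gamma/\gamma\bmod\p$ defines an isomorphism $G\to\mu_d$. As $G$ acts trivially on the residue field, we get
\begin{equation}\label{normcong}
\nu(g)\equiv\Big(\frac{1-\omega(g)}2\Big)^m\pmod p .
\end{equation}

\smallskip
\emph{Step 3: $p=d+1$.} By (\ref{normcong}), the polynomial $(1-x)^d-2^d$ vanishes on $\mu_d\setminus\mu_r$. Its coefficients $a_j=(-1)^j\binom dj$, for $1\le j\le d$, are nonzero in $\F_p$ since $p>d$. As $r$ is an odd divisor of $m\ge2$, we have $r+2\le d-1$. Lemma \ref{periodic} gives $a_2/a_1=a_{r+2}/a_{r+1}$, that is
\[
(d-1)(r+2)\equiv2(d-r-1)\pmod p .
\]
This says that $p$ divides $r(d+1)$. Hence $p=d+1$, and $p$ is the only totally ramified prime.

\smallskip
\emph{Step 4: no other prime ramifies.} Suppose that $q\ne p$ ramifies, and let $h\in I_q\setminus\{1\}$. For $g\notin J$, we have $\alpha-gh\alpha\equiv\alpha-g\alpha$ modulo every prime above $q$, and $\gamma$ is prime to $q$. Hence $\nu(gh)\equiv\nu(g)\pmod q$, and $\nu(gh)=\nu(g)$ since $q$ is odd. By (\ref{normcong}), the polynomial
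\[
(1-\omega(h)x)^m-(1-x)^m
\]
vanishes on $\mu_d\setminus\mu_r$. Its coefficient of $x$ is $m(1-\omega(h))\ne0$, while its coefficient of $x^{m+1}$ is zero. Since $r\mid m$ and $m+1\le d-1$, this contradicts Lemma \ref{periodic}.

\smallskip
So $K$ has degree $p-1$ and ramifies only at $p$. By the Kronecker--Weber theorem $K=\Q(\zeta_p)$, which is the required contradiction. \hfill$\square$

\section{Cyclotomic fields of even conductor. Proof of Theorem \ref{BR}}\label{S4}

Let $n$ be as in Theorem \ref{BR}, let $k>1$ be its odd part, and let $K=\Q(\zeta)$ with $\zeta=\zeta_n$. For $z\in K$ and $t\in(\Z/n)^*$, we denote by $z_t$ the image of $z$ under $\zeta\mapsto\zeta^t$, and by $z'$ its image under $\zeta\mapsto-\zeta$. The latter automorphism has fixed field $K_0:=\Q(\zeta^2)$. We put $F:=K_0^+$, and we write $x\sim y$ when $x/y$ is a unit.

The class number of $K_0$ is odd. In case (1) this is a hypothesis. In case (2), $K_0$ is a Galois $2$-extension of $\Q(\sqrt{-3})$, unramified outside the single prime $(2)$. The claim then follows from Iwasawa's theorem \cite[Thm.\,10.4]{W}: if at most one place ramifies in a Galois $p$-extension of number fields, and the class number of the base is prime to $p$, then so is that of the extension. We use oddness through the following classical fact.

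\begin{lemma}\label{primary}
Let $\varepsilon$ be a unit of $F$ with $\varepsilon\equiv1\pmod4$. Then either $\varepsilon$ is a square in $F$, or $\varepsilon$ is totally negative and $K_0=F(\sqrt\varepsilon)$.
\end{lemma}

\begin{proof}
The number $(1+\sqrt\varepsilon)/2$ is a root of a monic quadratic polynomial over $\OO_F$ with discriminant $\varepsilon$. As $K_0$ has no real place, $K_0(\sqrt\varepsilon)/K_0$ is everywhere unramified, hence trivial. Finally, $\sqrt\varepsilon\in K_0$ is either real or purely imaginary.
\end{proof}

\subsection{The unit attached to a generator}

Let $\alpha$ be a generator of $K$ with $\alpha+\bar\alpha\in\Z$. Since $\Z[\alpha]=\Z[\zeta]$, we have
\begin{equation}\label{assoc}
\alpha_t-\alpha_u\sim\zeta^t-\zeta^u\qquad(t\ne u).
\end{equation}
As $n/2$ is not a prime power, $\gamma:=\alpha-\bar\alpha\sim\zeta-\zeta^{-1}$ is a unit. So $\alpha+\bar\alpha$ is odd, and we translate $\alpha$ so that $\alpha+\bar\alpha=1$. Then $\gamma=2\alpha-1$ is purely imaginary, and (\ref{assoc}) gives
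\[
\gamma-\gamma'=2(\alpha-\alpha')\sim4,\qquad\gamma+\gamma'=2(\alpha-\bar\alpha')\sim2(\zeta+\zeta^{-1}).
\]
We define $\eta:=\gamma\gamma'$. This is a unit of $F$, and
\begin{equation}\label{eta}
\eta=1+4\alpha(\alpha-1)-\gamma(\gamma-\gamma')\equiv1\pmod 4 .
\end{equation}
Our aim is to show that $\eta=1$, for the following reason.

\begin{lemma}\label{etaone}
If $\eta=1$, then $\alpha=1/(1-\omega)$ for some root of unity $\omega$.
\end{lemma}

\begin{proof}
By (\ref{eta}), $4\alpha(\alpha-1)\sim4$, so $\alpha$ is a unit. Hence $\omega:=1-1/\alpha=-\bar\alpha/\alpha$ is an algebraic integer of absolute value $1$.
\end{proof}

\begin{lemma}\label{param}
We have $\eta=v^2$ for a unit $v\equiv1\pmod2$ of $F$. Moreover, there is an $n$th root of unity $\xi$ such that
\[
\xi+\xi^{-1}=2\,\frac{\gamma+\gamma'}{\gamma-\gamma'},\qquad\xi-\xi^{-1}=\frac{4v}{\gamma-\gamma'}\sim1 .
\]
\end{lemma}

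\begin{proof}
The number $y:=2(\gamma+\gamma')/(\gamma-\gamma')$ is real, and $y\sim\zeta+\zeta^{-1}$. Comparing norms, we see that some conjugate of $y$ lies in $(-2,2)$. Now
\[
y^2-4=\frac{16\,\eta}{(\gamma-\gamma')^2},
\]
and $(\gamma-\gamma')^2$ is totally negative. So $\eta$ is not totally negative, and $\eta=v^2$ with $v\in F$ by Lemma \ref{primary}. By (\ref{eta}), $(1+v)/2$ is integral.

Put $\xi:=(\gamma+v)/(\gamma-v)$. The two formulas follow from $\gamma'=v^2/\gamma$. The first one shows that $\xi$ is an algebraic integer. We have $|\xi|=1$, because $v$ is real and $\gamma$ is purely imaginary. So $\xi$ is a root of unity of $K$.
\end{proof}

\subsection{Crossing pairs}

Let $T$ be the set of $t\in(\Z/n)^*$ with $t\not\equiv1\pmod k$. For $t\in T$, the points $\gamma,\gamma',\gamma_t,\gamma'_t$ of the imaginary axis are distinct. We define
\[
A_t:=(\gamma-\gamma_t)(\gamma'-\gamma'_t),\qquad B_t:=(\gamma-\gamma'_t)(\gamma'-\gamma_t),\qquad\lambda_t:=B_t/A_t .
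\]
Both $A_t$ and $B_t$ lie in $4\OO_F$, and
\begin{equation}\label{AB}
\begin{aligned}
A_t-B_t&=(\gamma-\gamma')(\gamma_t-\gamma'_t)\sim16,\\
A_t+B_t&=2(\eta+\eta_t)-(\gamma+\gamma')(\gamma_t+\gamma'_t).
\end{aligned}
\end{equation}

\begin{definition}
We say that $t\in T$ is \emph{crossing} if the cross-ratio $\lambda_t$ is totally negative.
\end{definition}

In other words, the pairs $\{\gamma,\gamma'\}$ and $\{\gamma_t,\gamma'_t\}$ interlace in every complex embedding.

\begin{proposition}\label{crossing}
Every $t\in T$ is crossing.
\end{proposition}

\begin{proof}
The corresponding cross-ratio for the generator $\zeta$ is
\[
\lambda^0_t:=\Big(\frac{\zeta+\zeta^t}{\zeta-\zeta^t}\Big)^2\in F,
\]
which is totally negative. Write $\alpha=H(\zeta)$ with $H\in\Z[x]$, and let $\Delta(x,y)=(H(x)-H(y))/(x-y)$. Then
\begin{equation}\label{eps}
\varepsilon_t:=\frac{\lambda_t}{\lambda_t^0}=\frac{\Delta(\zeta,-\zeta^t)\,\Delta(-\zeta,\zeta^t)}{\Delta(\zeta,\zeta^t)\,\Delta(-\zeta,-\zeta^t)},
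\end{equation}
and the four factors are units by (\ref{assoc}). By (\ref{assoc}) and (\ref{AB}), we also have
\begin{equation}\label{mod4}
1-\lambda_t\sim1-\lambda_t^0\sim\frac4{(\zeta-\zeta^t)^2}.
\end{equation}
Since $t\in T$, the order of $\zeta^{t-1}$ is not a power of $2$, so $\zeta-\zeta^t$ is prime to $2$. Thus $\varepsilon_t$ is a unit of $F$ congruent to $1$ modulo $4$. Lemma \ref{primary} now gives the following criterion: \emph{if a prime $\p$ of $F$ does not split in $K_0$, then $t$ is crossing if and only if $\varepsilon_t$ is a square in the completion $F_\p$.}

\smallskip
\emph{Case $n=3\cdot2^j$.} The field $K_0=F(\sqrt{-3})$ has one prime above $2$. It has residue degree $2$ and is unramified over $F$. So the prime $\p$ of $F$ above $2$ is inert in $K_0$ and has residue field $\F_2$. By (\ref{mod4}), $\lambda_t$ and $\lambda^0_t$ are both congruent to $5$ modulo $4\p$. Hence $\varepsilon_t\equiv1\pmod{4\p}$, and $\varepsilon_t$ is a square in $F_\p$ by Hensel's lemma.

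\smallskip
\emph{Case $n=4k$.} The element $-1$ is crossing, because $\lambda_{-1}=(\gamma+\gamma')^2/(4v^2)$. Replacing $t$ by $t+n/2$ exchanges $\gamma_t$ and $\gamma'_t$, and so inverts $\lambda_t$. Hence being crossing depends only on $t$ modulo $k$.

Let $p^e$ be a prime power exactly dividing $k$, and let $t,u\in T$ be congruent modulo $n/p^e$. Then $\zeta^t\equiv\zeta^u$ modulo each prime above $p$. By (\ref{eps}), $\varepsilon_t\equiv\varepsilon_u$ modulo a prime $\p$ of $F$ above $p$. As $p$ is odd, $\varepsilon_t/\varepsilon_u$ is a square in $F_\p$. By hypothesis $\p$ does not split in $K_0$, so $t$ is crossing if and only if $u$ is.

Now let $t\in T$, and choose $p^e$ as above with $t\not\equiv1\pmod{p^e}$. Replace the components of $t$ at the other prime factors of $k$ by $-1$, one at a time, and then do the same at $p$. We stay in $T$ throughout, and we arrive at $-1$ modulo $k$. So $t$ is crossing.
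\end{proof}

\medskip\noindent\textbf{A bounded algebraic integer.}
For $t\in T$, we define
\[
Y_t:=2\,\frac{A_t+B_t}{A_t-B_t}=2\,\frac{1+\lambda_t}{1-\lambda_t}.
\]
Since $Y_t+2=4A_t/(A_t-B_t)$, it belongs to $\OO_F$ by (\ref{AB}). By Proposition \ref{crossing}, all its conjugates lie in the open interval $(-2,2)$. With the notation of Lemma \ref{param}, put
\[
w:=\frac{v_t}v,\qquad y_\pm:=\xi^{t\pm1}+\xi^{-(t\pm1)},\qquad U:=y_+-y_-=(\xi-\xi^{-1})(\xi^t-\xi^{-t}).
\]
Then $w$ and $U$ are real units, and (\ref{AB}) gives
\begin{equation}\label{Y}
Y_t=\frac U4\Big(w+\frac1w\Big)-\frac{y_++y_-}2 .
\end{equation}

\begin{proposition}\label{case2}
If $n=3\cdot2^j$, then $\eta=1$.
\end{proposition}

\begin{proof}
Let $F_i=\Q(\zeta_{3\cdot2^i})^+$ for $i\ge2$, and let $F_1=\Q$. Suppose that $v\notin\Q$, and let $i\ge2$ be minimal with $v\in F_i$. The ring of integers of $F_i$ is generated by $2\cos(2\pi/(3\cdot2^i))$, and the nontrivial automorphism $\rho$ of $F_i/F_{i-1}$ changes the sign of this number. So $\rho$ acts trivially modulo $2$. Since $v\equiv1\pmod2$, we get $\rho v\equiv v\pmod4$.

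Choose $t$ inducing $\rho$ on $F_i$. Replacing $t$ by $-t$ if necessary, we may assume that $t\in T$. Then $w\ne1$ and $w\equiv1\pmod4$. By (\ref{Y}),
\[
Y_t+y_-=\frac{U(w-1)^2}{4w}
\]
is a nonzero element of $4\OO_K$. But all its conjugates have absolute value less than $4$, which is impossible. Hence $v=\pm1$.
\end{proof}

\begin{proposition}\label{case1}
If $n=4k$, then $\eta=1$.
\end{proposition}

\begin{proof}
As $\eta$ is a totally positive unit, it suffices to show that $\eta\in\Q$. This is clear for $k=3$, so let $k\ge5$. Put $k_0=5$ if $5\mid k$, and $k_0=k$ otherwise. The classes $t\not\equiv\pm1\pmod{k_0}$ form the complement of a proper subgroup of $(\Z/n)^*$, so they generate this group. We fix such a $t$ and show that $\eta_t=\eta$.

Both $t$ and $-t$ lie in $T$. Changing $t$ into $-t$ fixes $w$ and exchanges $y_+$ and $y_-$. Hence (\ref{Y}) gives
\begin{equation}\label{squares}
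Y_t^2+Y_{-t}^2-y_+^2-y_-^2=2W^2,\qquad\text{where }W:=\frac{U(w^2-1)}{4w}.
\end{equation}
Since $w^2=\eta_t/\eta\equiv1\pmod4$, the number $W$ is a totally real algebraic integer.

Denote by $M(z)$ the mean of the conjugates of an algebraic number $z$. Put $m(N)=\mu(N)/\varphi(N)$, where $\mu$ is the M\"obius function. If $\omega$ is a root of unity and $\omega^2$ has order $N$, then
\[
M\big((\omega+\omega^{-1})^2\big)=2+2m(N).
\]

By Kronecker's theorem, $Y_t=\omega+\omega^{-1}$ for a root of unity $\omega\ne\pm1$. The only integers $N>1$ with $m(N)>1/8$ are $6$, $10$ and $14$. For these values, $\omega$ has order $12$, $20$ or $28$, and $2$ ramifies in $\Q(\omega+\omega^{-1})$. But $2$ is unramified in $F=\Q(\zeta_k)^+$. Hence $M(Y_t^2)\le2+1/4$, and the same bound holds for $Y_{-t}$.

Let $N_0$ be the order of $\xi^4$, which divides $k$. The orders of $\xi^{2(t\pm1)}$ are the odd integers $N_\pm=N_0/\gcd(N_0,t\pm1)$, and their least common multiple is $N_0$. We cannot have $N_+=N_-=3$, for then $N_0=3$ would divide one of $t\pm1$. We cannot have $\{N_+,N_-\}=\{3,5\}$ either, for then $5\mid k$ and $t\equiv\pm1\pmod5$. Now $m(3)=-1/2$, $m(5)=-1/4$, and $m(N)>-1/4$ for all other odd $N$. It follows that $m(N_+)+m(N_-)>-3/4$.

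Taking means in (\ref{squares}), we obtain
\[
M(W^2)\le\frac14-m(N_+)-m(N_-)<1 .
\]
By the inequality of arithmetic and geometric means, the norm of $W^2$ is less than $1$. So $W=0$, that is $\eta_t=\eta$.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{BR}.}
Let $\xi$ be a primitive $n$th root of unity. As $n$ is not a prime power, $1-\xi$ is a unit, so $\Z[1/(1-\xi)]=\Z[\xi]=\OO_K$. All the listed numbers are thus generators.

Conversely, let $\alpha$ be a generator. By Theorem \ref{main}, either $\alpha=l+\omega$ with $l\in\Z$ and $\omega$ a root of unity, or $\alpha+\bar\alpha\in\Z$. In the second case, Propositions \ref{case2} and \ref{case1} and Lemma \ref{etaone} give $\alpha=l+1/(1-\omega)$, again with $l\in\Z$ and $\omega$ a root of unity. In both cases $\Q(\omega)=K$. Since $4\mid n$, this forces $\omega$ to have order $n$. \hfill$\square$

\end{document}
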